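\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Symplectic Leaves of Polynomial Poisson Structures}
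\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that every closed connected symplectic manifold is a symplectic leaf of a polynomial Poisson structure of degree at most seven on a real vector space.
  The Poisson structure can be taken from one fixed sequence with integer coefficients, and the leaf is algebraic.
  For algebraic leaves, degree two does not suffice.

  In the complex case, we realize Stein symplectic manifolds with finitely generated second homology as closed leaves of holomorphic Poisson structures on $\CC^N$, and all algebraic symplectic varieties, up to birational equivalence, as closed leaves of polynomial ones.
  The main tool is an extension of the Dirac bracket in which the inverse of the constraint matrix is an independent variable.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to decide which closed symplectic manifolds occur as leaves of polynomial Poisson structures on vector spaces.
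We show that all of them do, and that the degree can be bounded independently of the manifold and of its dimension.

A closed symplectic manifold of positive dimension has no symplectic embedding into a symplectic vector space, because its symplectic form is not exact.
Several substitutes are known.
If the form is integral, the manifold embeds in a projective space \cite{Tis77}.
In general it is a reduction of a submanifold of $\RR^{2N}$ \cite{GT89}, and a coadjoint orbit of an infinite-dimensional group \cite{DI22}.
A Poisson structure on $\RR^N$, on the other hand, can have compact leaves.
To exhibit a manifold as a leaf of a polynomial Poisson structure is to embed it by finitely many functions whose brackets are polynomials in these functions, where the polynomials must satisfy the Jacobi identity on the whole of $\RR^N$.
Whether this can always be done is the Poisson form of the problem solved for smooth manifolds by Nash \cite{Nas52}.

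The leaves of linear Poisson structures are the coadjoint orbits, so they are homogeneous.
Surfaces of every genus are leaves of Jacobian brackets on $\RR^3$, of degree growing with the genus, and this is the basis of the fuzzy surfaces of Arnlind, Bordemann, Hofer, Hoppe and Shimada \cite{ABHHS09}; see \cite{OR02} for complex surfaces.
Jacobian brackets have rank two, and in higher rank the published polynomial constructions known to us give only special families of leaves.
In the smooth category, Cavalcanti and M\u{a}rcu\c{t} \cite{CM22} extend Poisson structures from neighborhoods of certain submanifolds with trivial normal bundle.
They use cut-off functions, which are not available for polynomial or holomorphic structures.
A local embedding problem for singular Poisson spaces is studied in \cite{McM11}.
On the algebraic side, the known structure theorems say that the fields arising from particular polynomial Poisson algebras are very restricted: they are Poisson--Weyl fields for nilpotent Lie algebras \cite{Ver72}, and log-canonical fields for the Poisson prime quotients of a large class of semiclassical limits \cite{GL11}.

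In this paper, we first cut a given symplectic manifold out of a coadjoint orbit by global equations, which makes it a leaf of a Dirac bracket, and then remove the poles of that bracket by adding variables.
The results are described below in the order in which they are proved.

Section~\ref{sec:generalities} recalls what we need about symplectic leaves and Dirac brackets.
In Section~\ref{sec:extension}, we attach to any $r$ functions on a Poisson manifold $P$ a Poisson structure on the product of $P$ with the space of skew-symmetric $r\times r$ matrices.
It is defined everywhere and contains the Dirac bracket on a closed Poisson submanifold.
For the linear functions on the dual of a Lie algebra $\fg$, this gives a canonical Poisson structure $\Pi_\fg$ of degree at most $7$ on $\fg^*\times\wedge^2\fg$.
Enlarging $\fg$ turns polynomial equations of any degree into linear ones, and this accounts for the uniform bound.

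Section~\ref{sec:realization} contains the realization theorems.
The main one is Theorem~\ref{th:closed}: \emph{every closed connected symplectic manifold is symplectomorphic to an algebraic leaf of some $\Pi_\fg$, and one sequence of Lie algebras with integer structure constants serves for all manifolds.}
Proposition~\ref{prop:surfaces} shows that algebraic leaves require degree at least $3$ in general.
Theorem~\ref{th:complex} treats Stein symplectic manifolds with finitely generated second homology, and gives the bound $7$ for affine symplectic varieties whose symplectic class is a combination of Chern classes of line bundles.
Finally, Theorem~\ref{th:birational} shows that every algebraic symplectic variety has a dense open subset which is a closed leaf of a polynomial Poisson structure.
Thus, in contrast with the results quoted above, every symplectic function field arises from a Poisson prime quotient of a polynomial Poisson algebra.
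\bigskip

The following conventions are in force.
\begin{itemize}
  \item The field $\KK$ is $\RR$ or $\CC$. Manifolds, maps and tensors are smooth in the first case and holomorphic in the second. Lie algebras are finite-dimensional.
  \item The symplectic manifolds to be realized are connected and of positive dimension.
  \item We write $A_r$ for the space of skew-symmetric $r\times r$ matrices over $\KK$. For $s\le r$, we regard $A_s\subset A_r$ as the matrices supported in the upper left $s\times s$ block.
  \item A Poisson structure on $\KK^N$ has \emph{degree at most $d$} if the brackets of the coordinates are polynomials of degree at most $d$. A leaf is \emph{algebraic} if it has the same dimension as its Zariski closure.
  \item Two vector bundles are \emph{stably isomorphic} if they become isomorphic after adding trivial bundles, possibly of different ranks.
\end{itemize}

\section{Poisson structures and Dirac brackets}
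\label{sec:generalities}
General references for this section are \cite{CFM21,LPV13}.
Let $(P,\pi)$ be a Poisson manifold, and write $X_f=\{f,\cdot\}$ for the Hamiltonian vector field of a local function $f$.
The manifold $P$ is partitioned into connected immersed submanifolds, the \emph{symplectic leaves}.
The tangent spaces of a leaf $L$ are spanned by the Hamiltonian vectors, and its symplectic form is determined by
\[\omega_L(X_f,X_g)=\{f,g\},\qquad\text{equivalently}\qquad \omega_L(v,X_g)=dg(v)\quad\text{for }v\in TL.\]
In particular, $\sum_j dq_j\wedge dp_j$ corresponds to $\{q_i,p_j\}=\delta_{ij}$.
A smooth or holomorphic map to $P$ with image in $L$ is smooth or holomorphic as a map to $L$.
A connected submanifold whose tangent spaces are the spans of the Hamiltonian vectors is open in a leaf, so it is a whole leaf if it is closed in $P$.
We use this criterion without further comment.

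For a Lie algebra $\fg$, the elements of $\fg$ are the linear functions on $\fg^*$, and their Poisson bracket is the Lie bracket.
The leaves of $\fg^*$ are the coadjoint orbits, and products of coadjoint orbits are coadjoint orbits of the direct sum.
We need one family of examples.
\begin{definition}
  For $l,D\ge1$, let $\fn_{l,D}$ be the space of functions on the symplectic vector space $\big(\KK^{2l},\sum_i dy_i\wedge d\eta_i\big)$ spanned by $\eta_1,\ldots,\eta_l$ and the polynomials in $y$ of degree at most $D$.
\end{definition}
This space is a Lie algebra under the Poisson bracket.
The evaluation map $\KK^{2l}\to\fn_{l,D}^*$ is Poisson, and it is a closed embedding because $\fn_{l,D}$ contains all the coordinates.
It therefore identifies $\KK^{2l}$ with a coadjoint orbit.

\begin{proposition}
  \cite{Dir50}
  \label{prop:dirac}
  Let $\varphi_1,\ldots,\varphi_r$ be functions on a Poisson manifold, and let $C=(\{\varphi_a,\varphi_b\})$.
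  On the open set where $C$ is invertible, the formula
  \[\{f,g\}_{\mathrm{Dir}}=\{f,g\}-\sum_{a,b}\{f,\varphi_a\}(C^{-1})_{ab}\{\varphi_b,g\}\]
  defines a Poisson bracket, for which the $\varphi_a$ are Casimirs.
\end{proposition}
Dirac's statement concerns symplectic manifolds.
The general case follows by restriction to each leaf.

\begin{definition}
  Let $L$ be a leaf of $P$, and let $S$ be a connected symplectic submanifold of $L$ of codimension $r$ which is properly embedded in $P$.
  Global functions $\varphi_1,\ldots,\varphi_r$ on $P$ \emph{cut out $S$ from $L$} if they vanish on $S$ and their differentials are linearly independent on $T_xL$ for every $x\in S$.
\end{definition}
The functions are allowed to have other common zeros, about which nothing is assumed.

\begin{lemma}
  \label{le:dirac leaf}
  If $\varphi_1,\ldots,\varphi_r$ cut out $S$ from $L$, then $C$ is invertible along $S$, and $(S,\omega_L|_S)$ is a leaf of the Dirac bracket.
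\end{lemma}
\begin{proof}
  At $x\in S$, the vectors $X_{\varphi_a}$ form a basis of the symplectic orthogonal $N$ of $T_xS$ in $T_xL$.
  The subspace $N$ is symplectic and $C(x)$ is the matrix of $\omega_L|_N$, so $C(x)$ is invertible.
  The Hamiltonian vector of $f$ for the Dirac bracket is
  \[X'_f=X_f-\sum_{a,b}\{f,\varphi_a\}(C^{-1})_{ab}X_{\varphi_b}.\]
  It is annihilated by every $d\varphi_a$, so it is the projection of $X_f$ to $T_xS$ along $N$.
  Hence the vectors $X'_f$ span $T_xS$, and $\omega_L(X'_f,X'_g)=\omega_L(X'_f,X_g)=dg(X'_f)=\{f,g\}_{\mathrm{Dir}}$.
\end{proof}

\section{Polynomial extensions of Dirac brackets}
\label{sec:extension}
The Dirac bracket has poles where $\det C=0$.
In rank greater than two they cannot be cleared by multiplying by $\det C$, since this usually destroys the Jacobi identity.
We replace $C^{-1}$ by a matrix $W$ of new coordinates, and we differentiate $W$ by the rule for differentiating an inverse matrix.

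\begin{definition}
  Let $\varphi=(\varphi_1,\ldots,\varphi_r)$ be functions on a Poisson manifold $P$, and let $C=(\{\varphi_a,\varphi_b\})$.
  For $(x,W)\in P\times A_r$, define $\pi_{x,W}\in\wedge^2T_xP$ and $h_{x,W}:T_xP\to T_xP\oplus A_r$ by
  \begin{align*}
    \pi_{x,W}(df,dg)&=\{f,g\}(x)-\sum_{a,b}\{f,\varphi_a\}(x)\,W_{ab}\,\{\varphi_b,g\}(x),\\
    h_{x,W}(\xi)&=\big(\xi,\,-W\,dC(\xi)\,W\big).
  \end{align*}
  The \emph{extended Dirac bi-vector} on $P\times A_r$ is $\Pi_\varphi(x,W)=(\wedge^2h_{x,W})(\pi_{x,W})$.
\end{definition}

\begin{theorem}
  \label{th:extension}
  The extended Dirac bi-vector has the following properties:
  \begin{enumerate}
    \item for $s\le r$, it is tangent to $P\times A_s$, where it restricts to $\Pi_{(\varphi_1,\ldots,\varphi_s)}$;
    \item it is a Poisson structure on the whole of $P\times A_r$;
    \item if $\varphi_1,\ldots,\varphi_r$ cut out $S$ from a leaf $L$, then $x\mapsto\big(x,C(x)^{-1}\big)$ is a symplectomorphism from $(S,\omega_L|_S)$ onto a leaf of $\Pi_\varphi$ which is closed in $P\times A_r$.
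  \end{enumerate}
\end{theorem}
\begin{proof}
  If $W\in A_s$, then $W\,dC(\xi)\,W$ lies in $A_s$ and depends only on the upper left block of $C$, while $\pi_{x,W}$ involves only $\varphi_1,\ldots,\varphi_s$.
  This proves (1).

  For (2), we may assume by (1) that $r$ is even, appending the zero function if necessary.
  The set where $\det W\ne0$ is then dense, so it is enough to check the Jacobi identity there.
  Put
  \[U=W^{-1}-C(x).\]
  The map $(x,W)\mapsto(x,U)$ identifies this set with $\{(x,U):\det(C(x)+U)\ne0\}$.
  Since $d(W^{-1})=-W^{-1}\,dW\,W^{-1}$, we have
  \[dU\big(h_{x,W}(\xi)\big)=dC(\xi)-dC(\xi)=0.\]
  Thus $\Pi_\varphi$ is tangent to the slices on which $U$ is constant.
  Each slice is an open subset of $P$, on which $\Pi_\varphi$ induces the bracket
  \begin{equation}
    \label{eq:slice}
    \{f,g\}_U=\{f,g\}-\sum_{a,b}\{f,\varphi_a\}\big((C+U)^{-1}\big)_{ab}\{\varphi_b,g\}.
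  \end{equation}
  Fix $U$, give $\KK^r$ the constant Poisson structure $\{u_a,u_b\}=U_{ab}$, and consider the functions $\psi_a=\varphi_a+u_a$ on the product $P\times\KK^r$.
  Their matrix of brackets is $C+U$, and $\{f,\psi_a\}=\{f,\varphi_a\}$ for functions $f$ on $P$.
  So the Dirac bracket of the $\psi_a$, applied to functions on $P$, is exactly \eqref{eq:slice}.
  By Proposition~\ref{prop:dirac}, the bracket \eqref{eq:slice} satisfies the Jacobi identity.

  For (3), take $W=C(x)^{-1}$.
  Then $h_{x,W}$ is the differential of the map $x\mapsto(x,C(x)^{-1})$, and $\pi_{x,W}$ is the bi-vector of the Dirac bracket.
  This map is therefore a Poisson embedding of the open set $\{\det C\ne0\}$ with its Dirac bracket.
  The image of $S$ is $\{(x,W):x\in S,\ WC(x)=1\}$, which is closed, and the claim follows from Lemma~\ref{le:dirac leaf}.
\end{proof}

\begin{remark}
  Shifting constraints by auxiliary variables with constant brackets is a device from the conversion method of Batalin and Fradkin \cite{BF87}.
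  The inverse constraint matrix also appears in the construction of dynamical $r$-matrices by Dirac reduction \cite{FGP01}.
  Here the shift $U$ is allowed to vary, and $(C+U)^{-1}$ is used as a coordinate in its place.
\end{remark}

We now take $P=\fg^*$ and let $\varphi$ be a basis $x_1,\ldots,x_r$ of $\fg$.
Then $C=\sum_cx_cC^c$, where $C^c=(C^c_{ab})$ is the matrix of structure constants given by $[x_a,x_b]=\sum_cC^c_{ab}x_c$.
\begin{corollary}
  \label{cor:seven}
  Put $Q=C-CWC$ and $R^c=WC^cW$.
  The formulas
  \[\{x_a,x_b\}=Q_{ab},\qquad \{x_a,W_{ij}\}=-\sum_cQ_{ac}R^c_{ij},\qquad \{W_{ij},W_{kl}\}=\sum_{c,d}Q_{cd}R^c_{ij}R^d_{kl}\]
  define a Poisson structure $\Pi_\fg$ of degree at most $7$ on $\fg^*\times A_r$.
\end{corollary}
\begin{proof}
  These are the components of $\Pi_\varphi$.
  The entries of $Q$ have degree at most $3$, and those of $R^c$ have degree at most $2$.
\end{proof}

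A change of basis $\varphi'=G\varphi$ replaces $C$ by $GCG^T$, and the substitution $W=G^TW'G$ identifies $\Pi_{\varphi'}$ with $\Pi_\varphi$.
So $\Pi_\fg$ is a structure on $\fg^*\times\wedge^2\fg$ which does not depend on the basis.
Although it is built from linear functions, it accounts for polynomial constraints of every degree.

\begin{proposition}
  \label{prop:linearization}
  Let $\fh$ be a Lie algebra of dimension $l$.
  Suppose that $S$ is cut out from a coadjoint orbit $L\subset\fh^*$ by polynomials $F_1,\ldots,F_s$ of degree at most $D$, where $D\ge1$.
  Then $S$ is symplectomorphic to a closed leaf of $\Pi_\fg$ for $\fg=\fh\oplus\fn_{l,D}$.
  The symplectomorphism is a rational map without poles on $S$, and its inverse is a linear projection.
\end{proposition}
\begin{proof}
  Let $z_1,\ldots,z_l$ be a basis of $\fh$.
  In the coadjoint orbit $L\times\KK^{2l}$ of $\fg$, consider
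  \[S'=\{(z,y,\eta):z\in S,\ y=z,\ \eta=0\}.\]
  The form $\sum_idy_i\wedge d\eta_i$ vanishes on $S'$, so $S'$ is a symplectic submanifold isomorphic to $S$.
  Its codimension is $2l+s$, and the functions
  \begin{equation}
    \label{eq:linear constraints}
    z_i-y_i,\qquad \eta_i,\qquad F_j(y)\qquad\qquad(1\le i\le l,\ 1\le j\le s)
  \end{equation}
  vanish on it.
  The first $2l$ of them have independent differentials on $L\times\KK^{2l}$, and their zero set is a copy of $L$ on which $F_j(y)$ restricts to $F_j(z)$.
  Hence the functions \eqref{eq:linear constraints} cut out $S'$.

  All these functions are elements of $\fg$, that is, linear functions on $\fg^*$.
  They are linearly independent because their differentials are.
  Complete them to a basis of $\fg$ and apply parts (3) and (1) of Theorem~\ref{th:extension}.
\end{proof}

\section{Realization of Symplectic Manifolds}
\label{sec:realization}
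It remains to cut a given symplectic manifold out of a coadjoint orbit.
This requires a symplectic embedding with trivial normal bundle.
We construct such embeddings for a connected manifold $M$ of dimension $n$ over $\KK$, in three settings:
\begin{enumerate}
  \item $M$ is a closed smooth manifold and $\KK=\RR$;
  \item $M$ is a Stein manifold and $\KK=\CC$;
  \item $M$ is a smooth affine variety and $\KK=\CC$.
\end{enumerate}
Maps, functions, forms and bundles are respectively smooth, holomorphic and algebraic.

Let $K(M)$ be the Grothendieck ring of complex vector bundles, let $y\mapsto y^*$ be the involution given by duality, and let $I\subset K(M)$ be the ideal of classes of rank zero.
We use the following standard facts:
\begin{itemize}
  \item every vector bundle is a direct summand of a trivial one;
  \item a bundle of rank greater than $n$ splits off a trivial line bundle, and it is trivial if it is stably trivial;
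  \item $I^{n+1}=0$.
\end{itemize}
For topological bundles these hold on any CW complex of dimension at most $n$, and the first two hold for real bundles as well.
A Stein manifold has the homotopy type of such a complex, and by Grauert's theorem its holomorphic and topological bundles have the same classification \cite{For17}.
For affine varieties, the second fact consists of Serre's splitting theorem and Bass's cancellation theorem \cite[Chapter IV]{Bas68}, and the third is in \cite[Chapter V]{FL85}.

The first lemma will let us correct a tangent bundle by means of a single Grassmannian.
\begin{lemma}
  \label{le:grassmannian}
  For every $z\in I$, there are complex vector bundles $E$ and $F$ of ranks $n$ and $n+1$ such that $E\oplus F$ is trivial and $H=\Hom(E,F)$ satisfies
  \[[H]-\rk H=z+u-u^*\qquad\text{for some }u\in I.\]
\end{lemma}
\begin{proof}
  Put $y_0=0$ and $y_{j+1}=z+y_jy_j^*$.
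  From
  \[y_{j+1}-y_j=(y_j-y_{j-1})y_j^*+y_{j-1}(y_j-y_{j-1})^*\]
  we get $y_{j+1}-y_j\in I^{j+1}$ by induction.
  So the sequence stabilizes at some $y\in I$ with $y-yy^*=z$.
  By the first two facts above, there are bundles with $[E]=n+y$ and $[F]=n+1-y$, and their sum is trivial.
  Finally,
  \[[H]=(n+y^*)(n+1-y)=n(n+1)+(y-yy^*)+(n+1)(y^*-y).\qedhere\]
\end{proof}

The second lemma reduces our problem to two homotopical conditions.
The use of a cotangent factor to absorb an exact form follows Gotay and Tuynman \cite{GT89}.
\begin{lemma}
  \label{le:cutting}
  Let $\omega$ be a symplectic form on $M$, and let $O\subset\fk^*$ be a coadjoint orbit of a linear algebraic group.
  Suppose that $f:M\to O$ is a map such that $f^*TO$ is stably isomorphic to $TM$ over $\KK$, and $f^*[\omega_O]=[\omega]$ in $H^2(M,\KK)$.
  Then, for some $k$, the manifold $(M,\omega)$ is isomorphic to a submanifold cut out from the coadjoint orbit $O\times\KK^{2k}$ of $\fh=\fk\oplus\fn_{k,1}$.
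  The functions on $\fh^*$ which cut it out are smooth, holomorphic or polynomial according to the setting.
\end{lemma}
\begin{proof}
  In each setting the complex of global forms computes $H^*(M,\KK)$; in the algebraic setting this is Grothendieck's theorem \cite{Gro66}.
  Hence $\omega-f^*\omega_O=d\theta$ for a $1$-form $\theta$.
  Choose a closed embedding $q:M\to\KK^k$ with $k>n$.
  The forms $dq_j$ generate $T^*M$, so $\theta=-\sum_jp_j\,dq_j$ for global functions $p_j$.
  Here and below, sections are lifted through surjections by a partition of unity, by Cartan's Theorem B, or by affineness.
  The map
  \[(f,q,p):M\to O\times\KK^{2k}\]
  pulls back $\omega_O+\sum_jdq_j\wedge dp_j$ to $\omega$, and it is a closed embedding into $\fh^*$ because $q$ is a closed embedding.

  The normal bundle $\nu$ of $M$ in $O\times\KK^{2k}$ is stably trivial and has rank at least $2k-n>n$, so it is trivial.
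  The conormal bundle of $M$ in $\fh^*$ surjects onto $\nu^*$.
  Lift a frame of $\nu^*$ to sections of this conormal bundle, and lift these sections to global functions on $\fh^*$ vanishing on $M$.
  These functions cut out $M$.
\end{proof}

\subsection{Realization of Closed Manifolds}

Identify $\fu(m)^*$ with the Hermitian matrices, and the Grassmannian of $a$-planes in $\CC^m$ with the Hermitian idempotents of rank $a$, where $0<a<m$.
For real $t\ne0$, multiplication by $t$ identifies the Grassmannian with a coadjoint orbit whose symplectic form is $t\sigma$, where $\sigma$ does not depend on $t$.
The class $[\sigma]$ is a nonzero multiple of the first Chern class of the tautological bundle.
A decomposition $E\oplus F$ of the trivial bundle of rank $m$ defines a map to the Grassmannian, under which the tautological bundle pulls back to $E$ and the tangent bundle pulls back to $\Hom(E,F)$.

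\begin{theorem}
  \label{th:closed}
  Every closed connected symplectic manifold is symplectomorphic to an algebraic leaf of a Poisson structure of degree at most $7$ on a real vector space.
  More precisely, there is a sequence of real Lie algebras $\fg_1,\fg_2,\ldots$ with integer structure constants such that every closed connected symplectic manifold is symplectomorphic to an algebraic leaf of $\Pi_{\fg_j}$ for all sufficiently large $j$.
\end{theorem}
\begin{proof}
  Let $(M,\omega)$ be the manifold.
  We begin by constructing a map as in Lemma~\ref{le:cutting}.
  Choose complex line bundles whose first Chern classes span $H^2(M,\RR)$, and choose classifying maps to projective spaces for them.
  List each of these maps twice, and call the resulting list $f_i:M\to G_i$ for $1\le i\le b$.
  Give $TM$ a complex structure, and let $z\in I$ be the class $[TM]-\sum_{i=1}^b[f_i^*TG_i]$ minus its rank.
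  Lemma~\ref{le:grassmannian} gives a map $f_0:M\to G_0$ to a Grassmannian with $[f_0^*TG_0]=z+u-u^*$ up to a trivial class.
  A complex bundle and its dual have isomorphic underlying real bundles.
  Therefore, for
  \[f=(f_0,\ldots,f_b):M\to O=G_0\times\cdots\times G_b,\]
  the real bundles $f^*TO$ and $TM$ are stably isomorphic.

  Write $\sigma_i$ for the form $\sigma$ on $G_i$.
  There are real numbers $t_i$ with
  \[[\omega]=f_0^*[\sigma_0]+\sum_{i=1}^bt_i\,f_i^*[\sigma_i].\]
  Since each map was listed twice, we can take every $t_i$ to be nonzero.
  With the form $\sigma_0+\sum_it_i\sigma_i$, the manifold $O$ is a coadjoint orbit of a direct sum $\fk$ of Lie algebras $\fu(m_i)$.
  By Lemma~\ref{le:cutting}, we may regard $M$ as cut out from $L=O\times\RR^{2k}\subset\fh^*$ by smooth functions $\varphi=(\varphi_1,\ldots,\varphi_s)$.

  Next we replace $\varphi$ by polynomials, following Seifert \cite{Sei36}.
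  There is a compact neighborhood $T\cong M\times B$ of $M$ in $L$, with $B\subset\RR^s$ a closed ball about the origin, on which $\varphi$ is the projection to $B$.
  By the Weierstrass theorem, there are polynomial maps $F:\fh^*\to\RR^s$ arbitrarily $C^1$-close to $\varphi$ on $T$.
  For $F$ close enough, $0$ is a regular value of $F|_T$, and the zero set $S$ of $F|_T$ is the graph of a $C^1$-small smooth map $\gamma$ from $M$ to the interior of $B$.
  The graphs of $\tau\gamma$ for $0\le\tau\le1$ are then symplectic submanifolds of $L$.
  They induce a path of cohomologous symplectic forms on $M$, so Moser's theorem \cite{Mos65} shows that $S$ is symplectomorphic to $(M,\omega)$.

  The components of $F$ cut out $S$ from $L$.
  By Proposition~\ref{prop:linearization}, $S$ is symplectomorphic to a leaf of $\Pi_\fg$ for a Lie algebra of the form
  \begin{equation}
    \label{eq:list}
    \fg=\fu(m_0)\oplus\cdots\oplus\fu(m_b)\oplus\fn_{k,1}\oplus\fn_{l,D}.
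  \end{equation}
  The set $S$ is a connected component of the semialgebraic set $L\cap F^{-1}(0)$, and the leaf is its image under a rational map.
  So the leaf is semialgebraic, and it has the same dimension as its Zariski closure.

  There are countably many Lie algebras \eqref{eq:list}, and each has a basis with integer structure constants.
  Enumerate them, and let $\fg_j$ be the direct sum of the first $j$.
  If $\fg$ is a direct summand of $\fg_j$, then every coadjoint orbit of $\fg$ is one of $\fg_j$, and the functions \eqref{eq:linear constraints} belong to $\fg_j$.
  The proof of Proposition~\ref{prop:linearization} then gives the same leaf in $\Pi_{\fg_j}$.
\end{proof}

For example, every finitely presented group is the fundamental group of a closed symplectic $4$-manifold \cite{Gom95}, and hence of a compact leaf of $\Pi_{\fg_j}$ for large $j$.
In dimension two we can find the least possible degree.

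\begin{proposition}
  \label{prop:surfaces}
  Every closed connected symplectic surface is symplectomorphic to an algebraic leaf of a Poisson structure of degree at most $3$ on a real vector space.
  A compact two-dimensional algebraic leaf of a Poisson structure of degree at most $2$ on a real vector space is a sphere or a torus.
\end{proposition}
\begin{proof}
  A closed orientable surface is diffeomorphic to a component of the zero set of a polynomial $F_0$ on $\RR^3$ along which $dF_0\ne0$ \cite{Sei36}.
  This component is a leaf of the Jacobian bracket $\nabla F_0\cdot(\nabla f\times\nabla g)$.
  Rescaling $F_0$ produces every total area, and so, by Moser's theorem, every symplectic structure.
  Now let $F$ range over all polynomials of degree at most $\deg F_0$, and give the space of pairs $(x,F)$ the family of Jacobian brackets.
  Use as global coordinates $x$ and the derivatives $y_\alpha=\partial^\alpha F(x)$ for $|\alpha|\le\deg F_0$.
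  Differentiation in $x_i$ at fixed $F$ becomes the affine vector field $D_i=\partial_{x_i}+\sum_\alpha y_{\alpha+e_i}\partial_{y_\alpha}$, and the Poisson structure is
  \[y_{e_1}D_2\wedge D_3+y_{e_2}D_3\wedge D_1+y_{e_3}D_1\wedge D_2.\]
  Its degree is at most $3$.

  For the second statement, let $\Sigma\subset\RR^N$ be the leaf.
  It is a connected real analytic submanifold, so its Zariski closure $Z\subset\CC\PP^N$ is an irreducible surface defined over $\RR$.
  The Poisson structure is a sum of wedge products of affine vector fields.
  It therefore extends to $\CC\PP^N$, with the hyperplane at infinity as a Poisson subvariety.
  The surface $Z$ is also a Poisson subvariety, because Hamiltonian vector fields are tangent to $\Sigma$.

  The Poisson bracket and all derivations lift to the normalization $Z'$ of $Z$ \cite{Kal09,Sei66}.
  If $t$ is a local equation of the hyperplane at infinity, then $\{t,\cdot\}$ is $t$ times a derivation on $Z$, and hence also on $Z'$.
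  It follows that the bi-vector vanishes at the generic points of the nonempty curve $\{t=0\}\subset Z'$.
  Let $Y\to Z'$ be the minimal resolution.
  The bi-vector is a nonzero rational section of the anticanonical bundle of $Y$.
  Its divisor is $\Delta+\Delta'$, where $\Delta'$ is exceptional and $\Delta\ne0$ is effective with no exceptional component.
  Every exceptional curve $\Gamma$ has $K_Y\cdot\Gamma\ge0$ by minimality, so
  \[\Delta'\cdot\Gamma=-K_Y\cdot\Gamma-\Delta\cdot\Gamma\le0.\]
  The intersection form on exceptional curves is negative definite, and so $\Delta'\ge0$.
  Thus $-K_Y$ is represented by a nonzero effective divisor, and $Y$ has Kodaira dimension $-\infty$.

  At each point of $\Sigma$, the complexification of the germ of $\Sigma$ is a smooth analytic branch of $Z$.
  It determines a smooth real point of $Z'$, near which $Z'$ maps isomorphically onto the branch.
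  This identifies $\Sigma$ with a connected component of $Y(\RR)$.
  By Comessatti's theorem and its extension to irrational ruled surfaces, an orientable component of the real locus of a smooth projective real surface of Kodaira dimension $-\infty$ is a sphere or a torus \cite[Chapter 4]{Man20}.
\end{proof}

\begin{remark}
  The least degree in which all closed connected symplectic manifolds occur as algebraic leaves is therefore between $3$ and $7$.
  We have not determined it, and Proposition~\ref{prop:surfaces} says nothing about compact leaves which are not algebraic.
\end{remark}

\subsection{Realization of Stein Manifolds and Affine Varieties}

Over $\CC$, we replace the Grassmannian by the variety of all idempotents of rank $a$ in $\mathfrak{gl}_m$.
For $t\in\CC\setminus\{0\}$, multiplication by $t$ identifies it with a coadjoint orbit with symplectic form $t\sigma$.
It is an affine bundle over the Grassmannian, and restriction to the Hermitian idempotents shows that $[\sigma]$ is again a nonzero multiple of the first Chern class of the tautological bundle.
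A decomposition $E\oplus F$ of a trivial bundle gives a map to this variety, under which the tangent bundle pulls back to $H\oplus H^*$ with $H=\Hom(E,F)$.
A symplectic vector bundle need not be stably of this form, so we need one more orbit.

\begin{lemma}
  \label{le:heisenberg}
  Let $(M,\omega)$ be a Stein symplectic manifold or a smooth affine symplectic variety.
  There is a map $f':M\to O'$ to a coadjoint orbit of a complex linear algebraic group such that $f'^*\omega_{O'}=0$ and $f'^*TO'\cong TM\oplus J\oplus J^*$ for some vector bundle $J$.
\end{lemma}
\begin{proof}
  Write $TM$ as a direct summand of a trivial bundle with fiber $V_0$, and let $\mathrm{pr}$ be the projection onto $TM$.
  The map $v\mapsto\big(v,(\iota_v\omega)\circ\mathrm{pr}\big)$ embeds $TM$ as a symplectic subbundle of the trivial bundle with fiber $V=V_0\oplus V_0^*$, since it pulls back the canonical form to $\pm2\omega$.

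  Give $V\oplus\wedge^2V$ the two-step nilpotent bracket $[v,v']=v\wedge v'$, and put $\fa=\fsp(V)\ltimes(V\oplus\wedge^2V)$.
  For a symplectic subspace $E\subset V$ of dimension $n$, let $\beta_E\in(\wedge^2V)^*$ be the form which agrees with the symplectic form on $E$ and has kernel $E^\perp$.
  Extend it by zero on $\fsp(V)\oplus V$ to an element of $\fa^*$.
  The $\beta_E$ form a single orbit of $\mathrm{Sp}(V)$, so they lie in one coadjoint orbit $O'$ of $\fa$.
  Define $f'(x)=\beta_{T_xM}$.

  The tangent space of $O'$ at $\beta_E$ is the quotient of $\fa$ by the kernel of the form
  \[\beta_E\big([A+v+w,A'+v'+w']\big)=\beta_E(v\wedge v')+\beta_E(Aw'-A'w),\]
  where $A,A'\in\fsp(V)$, $v,v'\in V$ and $w,w'\in\wedge^2V$.
  The first term contributes $V/E^\perp\cong E$.
  The second is a pairing of $\fsp(V)$ with $\wedge^2V$ whose rank does not depend on $E$.
  It contributes $J_E\oplus J_E^*$, where $J_E$ is the quotient of $\fsp(V)$ by the stabilizer of $\beta_E$.
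  This gives the formula for $f'^*TO'$.
  The form vanishes on $\fsp(V)$, so the $\mathrm{Sp}(V)$-orbit containing the image of $f'$ is isotropic.
\end{proof}

\begin{theorem}
  \label{th:complex}
  Let $(M,\omega)$ be a connected holomorphic symplectic manifold.
  \begin{enumerate}
    \item If $M$ is Stein and $H_2(M,\ZZ)$ is finitely generated, then $(M,\omega)$ is isomorphic to a closed leaf of a holomorphic Poisson structure on some $\CC^N$.
    \item If $M$ is an affine variety, $\omega$ is algebraic, and $[\omega]$ is a complex linear combination of first Chern classes of algebraic line bundles, then $(M,\omega)$ is algebraically isomorphic to a closed leaf of a Poisson structure of degree at most $7$ on some $\CC^N$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\Lambda\subset H^2(M,\CC)$ be the span of the first Chern classes of holomorphic, respectively algebraic, line bundles.
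  In both cases $\Lambda$ is finite-dimensional and contains $[\omega]$.
  In case (1), this holds because every integral class on a Stein manifold is the Chern class of a holomorphic line bundle.
  Choose line bundles whose classes span $\Lambda$, and write each as a summand of a trivial bundle of rank at least two.
  Listing each twice, we obtain maps $f_i:M\to O_i$ to varieties of rank one idempotents, for $1\le i\le b$, with $f_i^*TO_i\cong H_i\oplus H_i^*$.

  Take $f'$ and $J$ from Lemma~\ref{le:heisenberg}, and let $z\in I$ be the class $-[J]-\sum_{i=1}^b[H_i]$ minus its rank.
  Lemma~\ref{le:grassmannian} gives a map $f_0:M\to O_0$ to a variety of idempotents with $[f_0^*TO_0]=z+z^*$ up to a trivial class, since the terms involving $u$ cancel.
  Hence the pullback of the tangent bundle of $O=O'\times O_0\times\cdots\times O_b$ under $f=(f',f_0,\ldots,f_b)$ is stably isomorphic to $TM$.

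  The class $f_0^*[\sigma_0]$ is a multiple of the first Chern class of a determinant line bundle, so it lies in $\Lambda$.
  As in the proof of Theorem~\ref{th:closed}, we can scale the orbits $O_1,\ldots,O_b$ by nonzero numbers so that $f^*[\omega_O]=[\omega]$.
  By Lemma~\ref{le:cutting}, $M$ is cut out from a coadjoint orbit in some $\fh^*$, by entire functions in case (1) and by polynomials in case (2).
  Theorem~\ref{th:extension} now gives (1), and Proposition~\ref{prop:linearization} gives (2).
\end{proof}

\subsection{Realization of Function Fields}

The hypothesis in Theorem~\ref{th:complex}(2) holds for all exact forms, but it fails for affine open subsets of K3 surfaces, for instance.
It can be dropped if we work birationally and give up the bound on the degree.
For this we use a scalar version of the construction in Section~\ref{sec:extension}.

\begin{lemma}
  \label{le:denominators}
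  Let $g\in\CC[z_1,\ldots,z_N]$ be nonzero.
  For every Poisson bracket on $\CC[z][1/g]$, there is a Poisson bracket on $\CC[z,w]$ such that the substitution $w\mapsto1/g$ is a Poisson homomorphism.
\end{lemma}
\begin{proof}
  Extend the bracket to $\CC[z,w][1/g]=\CC[z][1/g][c]$ by declaring $c=wg$ to be a Casimir.
  Then $\{w,z_j\}=-(w/g)\{g,z_j\}$.
  Choose $e$ so that every $g^e\{z_i,z_j\}$ is a polynomial.
  The bracket $c^{e+1}\{\cdot,\cdot\}$ is Poisson, because $c$ is a Casimir, and it preserves $\CC[z,w]$.
  Modulo the Casimir $c-1$, it is the original bracket.
\end{proof}

\begin{theorem}
  \label{th:birational}
  Every irreducible smooth complex variety with an algebraic symplectic form has a dense Zariski open subset which is algebraically isomorphic, with its symplectic form, to a closed leaf of a polynomial Poisson structure on some $\CC^N$.
\end{theorem}
\begin{proof}
  Choose a transcendence basis $x_1,\ldots,x_n$ of the function field.
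  After shrinking, the variety is $\Spec A$, where $A$ is finite, \'etale and free over $R=\CC[x][1/h]$ for some polynomial $h$.
  The derivations $\partial_i=\partial/\partial x_i$ extend to commuting derivations of $A$.
  The symplectic form is $\sum_{i<j}\omega_{ij}\,dx_i\wedge dx_j$, where $(\omega_{ij})$ is an invertible skew-symmetric matrix over $A$.

  Let $B=\Sym_R(A)$, which is a polynomial ring over $R$, and let $\ell:A\to B$ be the inclusion of the part of degree one.
  Each $\partial_i$ extends from $R$ to a derivation $D_i$ of $B$ with $D_i\ell(a)=\ell(\partial_ia)$, and these derivations commute.
  They span a foliation of $\Spec B$ on whose leaves the $x_i$ are local coordinates and $D_i=\partial/\partial x_i$.
  Put $\Omega_{ij}=\ell(\omega_{ij})$.
  Closedness of a form is a linear condition on its coefficients, so
  \[D_i\Omega_{jk}+D_j\Omega_{ki}+D_k\Omega_{ij}=\ell(\partial_i\omega_{jk}+\partial_j\omega_{ki}+\partial_k\omega_{ij})=0.\]
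  Thus $\sum_{i<j}\Omega_{ij}\,dx_i\wedge dx_j$ is a leafwise symplectic form where $\det\Omega\ne0$, and
  \[\{f,f'\}=-\sum_{i,j}(\Omega^{-1})_{ij}\,D_if\,D_jf'\]
  is a Poisson bracket on $B[1/\det\Omega]$.

  The $R$-algebra homomorphism $\varepsilon:B\to A$ with $\varepsilon\circ\ell=\mathrm{id}$ satisfies $\varepsilon D_i=\partial_i\varepsilon$ and $\varepsilon(\Omega_{ij})=\omega_{ij}$.
  It therefore extends to a surjective Poisson homomorphism $B[1/\det\Omega]\to A$.
  The source is a polynomial ring over $\CC$ with one element inverted.
  By Lemma~\ref{le:denominators}, $A$ is a quotient of a polynomial Poisson algebra by a Poisson ideal.
  So $\Spec A$ is a closed, connected and symplectic Poisson submanifold of an affine space, and hence a leaf.
\end{proof}

\begin{corollary}
  Every finitely generated field extension of $\CC$ with a non-degenerate Poisson bracket is the fraction field of the quotient of a polynomial Poisson algebra by a Poisson prime ideal.
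\end{corollary}
\begin{proof}
  Apply Theorem~\ref{th:birational} to a smooth model of the field on which the bracket is regular and non-degenerate.
\end{proof}

\begin{remark}
  We do not know whether every smooth affine symplectic variety is itself a leaf of a polynomial Poisson structure, without passing to an open subset.
\end{remark}

\end{document}
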